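\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=.9in]{geometry}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\gsf}{g_{\rm sf}}
\newcommand{\gaux}{g^{\rm aux}}
\newcommand{\sloc}{\sigma_{\rm loc}}
\newcommand{\ttT}{{\tt T}}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short proof of the comparison of the Hitchin metric\\
and the semi-flat metric in rank two}
\author{Claude}
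\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the ray $(E,t\theta)$ through a Higgs bundle of rank $2$ and degree $0$ with smooth spectral curve. Mochizuki proved that the Hitchin metric along the ray is the sum of the semi-flat metric, an auxiliary term, and an error $O(e^{-4at})$, for every $a$ smaller than the length of the shortest saddle connection. We give a short proof, based on one scalar maximum principle and the Stokes formula. It also shows that the auxiliary term is itself $O(e^{-4at})$. Thus the two metrics approach each other at the rate predicted by Gaiotto, Moore and Neitzke.
\end{abstract}

\section{Introduction}

\subsection{The two metrics}

Let $X$ be a compact Riemann surface of genus at least $2$, and let $\mathcal M'_H$ be the moduli space of Higgs bundles of rank $2$ and degree $0$ on $X$ with smooth spectral curve. It carries the Hitchin metric $g_H$ \cite{Hitchin} and the semi-flat metric $\gsf$ \cite{Freed}. We compare them along a ray $(E,t\theta)$, $t\to\infty$.

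As in \cite{M2}, we normalize the base point by $\tr\theta=0$ and $\det E=\mathcal O_X$. Tangent vectors need not be trace-free. The quadratic differential $\phi=-\det\theta$ has simple zeros. Let $Z$ be its zero set, let $\pi:\Sigma\to X$ be the spectral curve, and put $X^*=X\setminus Z$ and $\Sigma^*=\pi^{-1}(X^*)$. The tautological $1$-form $\lambda$ on $\Sigma$ satisfies $\lambda^2=\pi^*\phi$, and $(E,\theta)=\pi_*(L,\lambda)$ for a line bundle $L$ \cite{BNR}.

Multiplication on $L$ by a function or a form $\gamma$ on $\Sigma^*$ gives an $\End(E)$-valued function or form $F_\gamma$ on $X^*$. If $\gamma$ is a holomorphic function near a ramification point, then $F_\gamma$ is holomorphic across the corresponding point of $Z$.

\subsubsection{Hitchin metric}

Let $h_t$ be the harmonic metric of $(E,t\theta)$ with $\det h_t=1$ \cite{Hitchin,Simpson}. The symbol $\dagger$ denotes the adjoint for $h_t$. We set
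\[
 D''=\delbar_E+t\theta,\qquad D'=\del_{E,h_t}+t\theta^\dagger .
\]
These operators act on $\End(E)$-valued forms by graded commutators. Both have square zero, and the Hitchin equation says that $D'D''+D''D'=0$. For $\End(E)$-valued $1$-forms we put
\[
 J\sigma=(\sigma^{1,0})^\dagger-(\sigma^{0,1})^\dagger,\qquad
 \omega(\sigma,\sigma')=2\sqrt{-1}\int_X\tr(\sigma\wedge\sigma'),\qquad
 \|\sigma\|^2=\omega(\sigma,J\sigma).
\]
Thus $\|\sigma\|$ is the usual $L^2$-norm. A tangent vector $v$ at $(E,t\theta)$ is a class of smooth $D''$-closed $1$-forms modulo $D''$-exact ones. Its Hitchin norm is the norm of its harmonic representative. Equivalently,
\begin{equation}\label{eq:min}
 g_H(v,v)=\min\bigl\{\|\sigma\|^2\ \big|\ \sigma\text{ represents }v\bigr\}.
\end{equation}

\subsubsection{Semi-flat metric}

Fix $K_X^{1/2}$ and write $L=\pi^*K_X^{1/2}\otimes N$. The line bundle $N$ has degree $0$, so it has a unique flat unitary connection compatible with its holomorphic structure. A path in $\mathcal M'_H$ is \emph{horizontal} if the monodromy of $N$ stays constant along it. This is the flat connection on the Hitchin fibration for which the Hitchin sections are horizontal.

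Every harmonic $1$-form on $\Sigma$ is $\mu=\nu+\bar\rho$ with $\nu,\rho\in H^0(\Sigma,K_\Sigma)$. There is an isomorphism $\iota_t$ from the space of these forms onto $T_{(E,t\theta)}\mathcal M'_H$, given as follows.
\begin{itemize}
\item $\iota_t(\nu)$ is the velocity of a horizontal path along which the eigenvalue $t\lambda$ has derivative $\nu$ over $X^*$.
\item $\iota_t(\bar\rho)$ is the class of $F_\tau$, where $\tau$ is any $(0,1)$-form in the Dolbeault class of $\bar\rho$ which vanishes near $\pi^{-1}(Z)$.
\end{itemize}
We define $J$, $\omega$ and $\|\cdot\|$ for scalar $1$-forms on $\Sigma$ by the same formulas as above. In particular, $J\mu=\bar\nu-\rho$. The semi-flat metric is given by $\gsf(\iota_t\mu,\iota_t\mu)=\|\mu\|^2$; see \cite[\S1.1.2]{M2}.

\subsection{The auxiliary Hermitian product}

We recall the definition from \cite[\S1.2]{M2}. On $X^*$ the bundle $E$ is locally the sum of the two eigenlines of $\theta$. We write $s=s^\circ+s^\perp$ for the resulting decomposition of an $\End(E)$-valued function or form into its diagonal and off-diagonal parts.

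Give $\pi^*K_X^{1/2}$ the flat metric $|dz^{1/2}|^2=|dz/\lambda|$ on $\Sigma^*$. Together with a flat metric of $N$, it defines a flat metric $h_L$ of $L_{|\Sigma^*}$. The metric $h_\infty=\pi_*h_L$ of $E_{|X^*}$ is the limiting configuration of \cite{MSWW}, up to a constant factor which plays no role. Let $D'_\infty=\del_{E,h_\infty}+t\theta^\dagger_{h_\infty}$. We define an $\End(E)$-valued $1$-form $\Psi$ on $X^*$ and a $(1,0)$-form $\eta_t$ on $\Sigma^*$ by
\[
 \Psi=D'_\infty-D',\qquad (\Psi^{1,0})^\circ=F_{\eta_t}.
\]
The form $\eta_t$ is holomorphic on all of $\Sigma$ (Lemmas \ref{lem:Psi} and \ref{lem:extend}). The Hermitian form $\gaux$ at $(E,t\theta)$ vanishes on the horizontal subspace and on the vertical subspace, and
\begin{equation}\label{eq:aux}
 \gaux(\iota_t\nu,\iota_t\bar\rho)
 =-4\pi\sum_{Q\in\pi^{-1}(Z)}\Res^{(2)}_Q\Bigl(\frac{\nu\,\rho\,\eta_t}{t\lambda}\Bigr).
\end{equation}
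Here $\Res^{(2)}_Q$ is the coefficient of $(d\zeta/\zeta)^2$ in a coordinate $\zeta$ centred at $Q$. In \cite[\S3.4]{M2} the denominator is written without the factor $t$. Our results hold for either normalization.

\subsection{Main result}

A saddle connection is a geodesic segment of the flat metric $|\phi|$ whose endpoints, possibly equal, lie in $Z$ and whose interior avoids $Z$. Let $M(\phi)$ be the least length of a saddle connection. Hermitian forms on $T_{(E,t\theta)}\mathcal M'_H$ are always measured with respect to $\gsf$.

\begin{thm}\label{thm:main}
For every $0<a<M(\phi)$, we have
\[
 g_{H|(E,t\theta)}-g_{{\rm sf}|(E,t\theta)}=O(e^{-4at}),
 \qquad
 \gaux_{|(E,t\theta)}=O(e^{-4at})
\]
as $t\to\infty$. The constants depend only on $X$, $\phi$ and $a$.
\end{thm}

Subtracting the two estimates gives the main theorem of \cite{M2}.

\begin{cor}[{\cite[Theorem 1.3]{M2}}]\label{cor:main}
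For every $0<a<M(\phi)$, we have
$g_H-(\gsf+\gaux)=O(e^{-4at})$ at $(E,t\theta)$.
\end{cor}

\subsubsection{Previous works}

The first estimate of Theorem \ref{thm:main} was predicted by Gaiotto, Moore and Neitzke \cite{GMN1,GMN2}. Mazzeo, Swoboda, Weiss and Witt \cite{MSWW2} studied polynomial decay. Dumas and Neitzke \cite{DN} obtained the range $a<M(\phi)/2$ for vectors tangent to a Hitchin section. Exponential decay in all directions, with an unspecified rate, is due to Fredrickson \cite{Fredrickson} and Mochizuki \cite{M1}. For parabolic Higgs bundles on the four-punctured sphere, the predicted rate is obtained in \cite{FMSW}.

The closest work is \cite{M2}. Besides Corollary \ref{cor:main}, it proves $\gaux=O(e^{-2at})$, and $\gaux=0$ when $(E,\theta)$ has a non-degenerate symmetric pairing. It leaves open whether $\gaux=O(e^{-4at})$ in general. We know of no earlier answer to this question.

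Several of our ingredients come from these and other papers.
\begin{itemize}
\item The local harmonic forms of \S\ref{ss:zero} and our representative of a vertical vector are from \cite{M1}.
\item The forms $\Psi$ and $\eta_t$, a version of the identity (\ref{eq:cartan}), and the observation that off-diagonal errors enter the pairings quadratically are from \cite{M2}.
\item The use of a holomorphic vector field and of the Stokes formula near a zero of $\phi$ goes back to \cite{DN}.
\item The inequality in Lemma \ref{lem:bochner} is a form of the Bochner inequality for harmonic maps to hyperbolic $3$-space, which Minsky \cite{Minsky} used to obtain exponential decay.
\item Cao \cite{Cao} uses the holomorphic symplectic form to turn an upper bound for $g_H$ into a lower bound on four-dimensional moduli spaces. Our last step is of the same kind.
\end{itemize}
Everything we need from this list is proved below.

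\subsection{Outline}

Let $\kappa<M(\phi)/2$ and $\epsilon=e^{-4\kappa t}$. We remove from $X$ disjoint discs around $Z$ of radius slightly larger than $\kappa$, and call the remainder $W$. The proof has four steps.
\begin{enumerate}
\item A single barrier function shows that the eigenlines of $\theta$ are orthogonal on $W$ up to $O(\epsilon)$. One integration by parts gives the same bound for their derivative in $L^2$.
\item On $W$ the form $\eta_t+\bar\eta_t$ is exact up to a \emph{product} of these two errors. Since $\eta_t$ is holomorphic on the compact curve $\Sigma$, this forces $\eta_t=O(\epsilon^2)$.
\item One formula, $\ttT(\mu)=F_\mu+t^{-1}D''(\chi\,\Psi(V))$, with a cutoff $\chi$ and a vector field $V$, represents every tangent vector $\iota_t(\mu)$. It is harmonic near $Z$, so its pairings can be computed on $W$.
\item The norm of $\ttT(\mu)$ bounds $g_H$ from above. The Cauchy--Schwarz inequality for $\omega$ then bounds $g_H$ from below.
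\end{enumerate}

The proof in \cite{M2} glues model solutions into an approximate harmonic metric. It starts from the convergence theorem of \cite{MSWW} and improves its rate in stages, with estimates for all derivatives. It then corrects approximate harmonic forms by uniform estimates for a Green operator, and evaluates the mixed term as a residue. None of these steps is needed here. In particular, we never estimate $h_t$ near $Z$.

\section{Local estimates}

\subsection{Preliminary}

We have $J^2=-1$, and $J$ preserves norms. Hence the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 |\omega(\sigma,\sigma')|\le\|\sigma\|\,\|\sigma'\|.
\end{equation}
For a section $s$ of $\End(E)$, taking adjoints gives
\begin{equation}\label{eq:J}
 JD's=D''(s^\dagger),\qquad JD''s=-D'(s^\dagger).
\end{equation}
We also have $\delbar\tr(s\sigma)=\tr(D''s\wedge\sigma)+\tr(s\,D''\sigma)$, and likewise for $\del$ and $D'$. By the Stokes formula,
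\begin{equation}\label{eq:stokes}
 \omega(D''s,\sigma)=0\ \text{ if } D''\sigma=0\text{ on }\supp s,
 \qquad
 \omega(D's,\sigma)=0\ \text{ if } D'\sigma=0\text{ on }\supp s.
\end{equation}

The eigenlines of $\theta$ are orthogonal and parallel for the flat metric $h_\infty$. So the $h_\infty$-adjoint of $F_\gamma$ is $F_{\bar\gamma}$, and
\[
 D''F_\gamma=F_{\delbar\gamma},\qquad D'_\infty F_\gamma=F_{\del\gamma}.
\]
Moreover $D'_\infty$, like $D'$, anticommutes with $D''$. Therefore $D''\Psi=0$. In a holomorphic coordinate $z$, with $\theta=\theta_1\,dz$ and $\Psi=\Psi_1\,dz+\Psi_2\,d\bar z$, this reads
\begin{equation}\label{eq:closed}
 \del_{\bar z}\Psi_1=t[\theta_1,\Psi_2].
\end{equation}

\subsection{Away from the zeros}

On $X^*$ we use local coordinates $w$ with $\phi=dw^2$. Pointwise norms are taken with respect to $|\phi|$ and the Hilbert--Schmidt norm of $h_t$, and $\Delta=4\del_w\del_{\bar w}$. Write $\theta=f\,dw$, so that $f^2=\id$ and $\tr f=0$. For an endomorphism $s$ we have
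\begin{equation}\label{eq:diag}
 s^\circ=\tfrac12\tr(s)\id+\tfrac12\tr(fs)f,\qquad fs^\perp=-s^\perp f .
\end{equation}
Define $p$, $q$ and $u\ge0$ by
\[
 p=f^\dagger-f,\qquad q\,dw=\del_{E,h_t}f,\qquad |f|^2=2\cosh u .
\]
The eigenvalues of $f^\dagger f$ are $e^{\pm u}$. The functions $|p|$, $|q|$ and $u$ do not depend on the choice of $w$. The function $u$ is continuous on $X^*$ and smooth where it is positive. Differentiating $f^2=\id$ gives $fq=-qf$. Since $\tr(fp)=|f|^2-2$, we obtain
\begin{equation}\label{eq:pq}
 q^\circ=0,\qquad |p|^2=2|f|^2-4,\qquad p^\circ=\tfrac14|p|^2f .
\end{equation}

\begin{lem}\label{lem:bochner}
We have $\Delta|f|^2=4|q|^2+32t^2\sinh^2u$ on $X^*$, and $\Delta u\ge16t^2\sinh u$ where $u>0$.
\end{lem}
\pf
Since $D''f=0$, the form $D'f=q\,dw+t[f^\dagger,f]\,d\bar w$ is $D''$-closed. That is, $\del_{\bar w}q=t^2[f,[f^\dagger,f]]$. Differentiating $\del_w|f|^2=\tr(qf^\dagger)$, we get
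\[
 \del_{\bar w}\del_w|f|^2=|q|^2+t^2\bigl|[f^\dagger,f]\bigr|^2 .
\]
Here $|[f^\dagger,f]|^2=2\tr\bigl((f^\dagger f)^2\bigr)-4=8\sinh^2u$. This proves the equality.

Because $\tr(qf)=0$, we have
\[
 2\sinh u\,\del_wu=\tr\Bigl(q\Bigl(f^\dagger-\frac{f}{\cosh u}\Bigr)\Bigr),
 \qquad
 \Bigl|f^\dagger-\frac{f}{\cosh u}\Bigr|^2=\frac{2\sinh^2u}{\cosh u}.
\]
Hence $2\cosh u\,|\del_wu|^2\le|q|^2$ where $u>0$. The equality just proved can be written as
\[
 2\sinh u\,\del_w\del_{\bar w}u+2\cosh u\,|\del_wu|^2=|q|^2+8t^2\sinh^2u,
\]
and the inequality follows.
\qed

Let $e$ be a local flat frame of $L_{|\Sigma^*}$ of $h_L$-norm one, viewed as an eigenvector of $\theta$. It is unique up to a constant of modulus one. Therefore $\ell=\log h_t(e,e)$ is a \emph{single-valued} smooth real function on $\Sigma^*$.

\begin{lem}\label{lem:Psi}
The form $\eta_t$ is holomorphic on $\Sigma^*$, and
\begin{gather}
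 \Psi=F_{\eta_t}+\tfrac12fq\,dw-tp\,d\bar w,\label{eq:Psi}\\
 \bigl|\eta_t/dw+\del_w\ell\bigr|\le\tfrac14|p|\,|q|.\label{eq:ell}
\end{gather}
\end{lem}
\pf
Use (\ref{eq:closed}) in the coordinate $w$. Its right-hand side is off-diagonal, so $\eta_t$ is holomorphic. Since $\theta^\dagger_{h_\infty}=f\,d\bar w$, we have $\Psi_2=-tp$. Since $f$ is parallel for $h_\infty$, we have $[\Psi_1,f]=-q$, which gives $\Psi_1^\perp=\frac12fq$. This proves (\ref{eq:Psi}).

On a given sheet, choose the sign of $w$ so that $fe=e$. Then $fqe=-qe$, and
\[
 \del_{E,h_t}e=-\Psi^{1,0}e=-\eta_t\,e+\tfrac12qe\,dw .
\]
Hence $\eta_t/dw+\del_w\ell=\frac12h_t(qe,e)/h_t(e,e)$. Finally,
\[
 h_t(qe,e)=-h_t(fqe,e)=-h_t(qe,f^\dagger e)=-h_t(qe,e)-h_t(qe,pe).
\]
Thus $h_t(qe,e)=-\frac12h_t(qe,pe)$, which proves (\ref{eq:ell}).
\qed

\subsection{Around a zero}\label{ss:zero}

Let $B_P$ be a disc centred at $P\in Z$ with a coordinate $z$ such that $\phi=z\,dz^2$. Then $\pi^{-1}(B_P)$ is a disc with a coordinate $\zeta$ such that $z=\zeta^2$ and $\lambda=\zeta\,dz$. Let $n$ be a flat unit frame of $N$ on this disc, and put $v=dz^{1/2}\otimes n$. In the frame $(v,\zeta v)$ of $E$, we have
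\[
 \theta=\theta_1\,dz,\qquad
 \theta_1=\begin{pmatrix}0&z\\1&0\end{pmatrix},\qquad
 h_\infty=2\diag\bigl(|z|^{-1/2},|z|^{1/2}\bigr).
\]
Put $A=\diag(-1,1)$. The connection form of $h_\infty$ is $A\,dz/(4z)$, and $h_t$ is smooth at $P$. Therefore
\begin{equation}\label{eq:pole}
 \Psi^{1,0}-\frac{A}{4z}\,dz\quad\text{extends smoothly over }P .
\end{equation}

\begin{lem}\label{lem:extend}
The form $\eta_t$ extends holomorphically to $\Sigma$.
\end{lem}
\pf
By (\ref{eq:diag}), we have $2\eta_t=\tr\Psi^{1,0}+\zeta^{-1}\tr(\theta_1\Psi^{1,0})$. Since $\tr A=\tr(\theta_1A)=0$, both traces are bounded multiples of $dz=2\zeta\,d\zeta$ by (\ref{eq:pole}). So $\eta_t/d\zeta$ is bounded near $\zeta=0$.
\qed

Let $\mu=\nu+\bar\rho$ be a harmonic form on $\Sigma$. On $\pi^{-1}(B_P)$, write $\nu=d\alpha$ and $\rho=d\beta$, where $\alpha$ and $\beta$ vanish at $\zeta=0$. Decompose $\alpha=\alpha_0(z)+\alpha_1(z)\zeta$. The holomorphic vector field $\xi_\alpha=\alpha_1\del_z$ on $B_P$ satisfies
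\[
 F_\alpha=\alpha_0\id+\theta(\xi_\alpha).
\]
Define $\xi_\beta$ in the same way. We obtain a smooth $1$-form and a smooth complex vector field on $B_P$, both linear in $\mu$:
\[
 \sloc(\mu)=D'F_\alpha+D''(F_\beta^\dagger),\qquad V(\mu)=\xi_\alpha-\overline{\xi_\beta}.
\]

\begin{lem}\label{lem:local}
We have $D'\sloc(\mu)=D''\sloc(\mu)=0$ and $J\sloc(\mu)=\sloc(J\mu)$. On $B_P\setminus\{P\}$,
\begin{align}
 \sloc(\nu)&=F_\nu+[\theta(\xi_\alpha),\Psi],\label{eq:comm}\\
 \sloc(\mu)&=F_\mu+t^{-1}D''\bigl(\Psi(V(\mu))\bigr).\label{eq:cartan}
\end{align}
\end{lem}
\pf
We have $D''F_\alpha=D''F_\beta=0$, and hence $D'(F_\beta^\dagger)=0$ by (\ref{eq:J}). As $D'$ and $D''$ anticommute, $\sloc(\mu)$ is closed for both. The formula for $J\sloc(\mu)$ also follows from (\ref{eq:J}).

The equality (\ref{eq:comm}) is $D'F_\alpha=D'_\infty F_\alpha-[\Psi,F_\alpha]$. By (\ref{eq:closed}),
\[
 D''\bigl(\Psi(\xi_\alpha)\bigr)
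 =t\alpha_1\bigl([\theta_1,\Psi_1]\,dz+[\theta_1,\Psi_2]\,d\bar z\bigr)
 =t[\theta(\xi_\alpha),\Psi].
\]
This proves (\ref{eq:cartan}) for $\mu=\nu$. Next, $F_\beta^\dagger$ and $F_{\bar\beta}$ are the adjoints of $\beta_0\id+\theta(\xi_\beta)$ for $h_t$ and $h_\infty$. Hence
\begin{equation}\label{eq:adj}
 F_\beta^\dagger-F_{\bar\beta}=-t^{-1}\Psi(\overline{\xi_\beta}).
\end{equation}
Applying $D''$ proves (\ref{eq:cartan}) for $\mu=\bar\rho$.
\qed

\section{Global estimates}

\subsection{Discs in the flat metric}

Write $M=M(\phi)$, and let $r$ be the distance to $Z$ for $|\phi|$. From now on, $B_P$ is the open ball of radius $M/2$ around $P\in Z$. The next lemma is standard, and is also used in \cite{DN,M2}.

\begin{lem}\label{lem:discs}
The balls $B_P$ are pairwise disjoint. Each is a disc with a coordinate $z$ such that $\phi=z\,dz^2$ and $r=\frac23|z|^{3/2}$.
\end{lem}
\pf
Any two points of the universal cover of $X$ are joined by exactly one geodesic of $|\phi|$, and it is the shortest path between them \cite[\S\S14--18]{Strebel}. A geodesic between distinct zeros is a chain of lifted saddle connections, so its length is at least $M$. Hence the balls of radius $M/2$ around the zeros in the universal cover are disjoint. The deck group permutes the zeros freely, so each ball embeds in $X$, and the $B_P$ are disjoint.

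The geodesic rays from the centre of such a ball meet no other zero within it. By uniqueness of geodesics, they cover every other point of the ball exactly once. So the ball is the standard flat cone of angle $3\pi$ and radius $M/2$, and the normal coordinate of $\phi$ at its centre extends to it.
\qed

Fix $0<a<M$, and choose
\[
 a/2<\kappa<r_0<r_1<r_2<r_3=M/2 .
\]
For $j=0,1,2$, choose a smooth function $\chi_j:X\to[0,1]$ which equals $1$ on $\{r\le r_j\}$ and has support in $\{r<r_{j+1}\}$. We use the same symbol for its pull-back to $\Sigma$. Set
\[
 W=\{r\ge r_1\},\qquad \epsilon=e^{-4\kappa t}.
\]
We make the constructions of \S\ref{ss:zero} on all the discs $B_P$ at once, and extend products with $\chi_j$ by zero. The letter $C$ denotes constants depending only on $X$, $\phi$ and the choices just made. We assume $t\ge t_0$, where $t_0\ge1$ is a sufficiently large constant of the same kind.

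\subsection{Decay away from the zeros}

\begin{prop}\label{prop:decay}
We have $|p|\le C\epsilon$ on $\{r\ge r_0\}$, and $\int_W|q|^2\le C\epsilon^2$.
\end{prop}
\pf
For $x>0$, let $U(x)=4\artanh(e^{-4x})$. Then $U(x)\to\infty$ as $x\to0$, and
\[
 U'=-8\sinh(U/2),\qquad U''=16\sinh U,\qquad |U'|\le4\sinh U .
\]
Since $\kappa<r_0$, there is a smooth function $\psi\ge0$ on $X$ which vanishes near $Z$, equals $\kappa$ on $\{r\ge r_0\}$, and satisfies $\sup|\nabla\psi|<1$. By Lemma \ref{lem:discs}, a suitable function of $r$ will do. On $\{\psi>0\}$, the function $u_0=U(t\psi)$ satisfies
\[
 \Delta u_0\le\bigl(16t^2|\nabla\psi|^2+4t|\Delta\psi|\bigr)\sinh u_0\le16t^2\sinh u_0
\]
for $t\ge t_0$.

The function $u$ is bounded on $\{\psi>0\}$, whereas $u_0$ tends to infinity at the boundary of this set. If $u-u_0$ were positive somewhere, it would therefore have a positive interior maximum. At that point, Lemma \ref{lem:bochner} would give
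\[
 0\ge\Delta(u-u_0)\ge16t^2(\sinh u-\sinh u_0)>0 .
\]
Hence $u\le u_0$. On $\{r\ge r_0\}$ this says $u\le4\artanh\epsilon$, and so $|p|^2=4(\cosh u-1)\le C\epsilon^2$.

By Lemma \ref{lem:bochner} and (\ref{eq:pq}), we have $8|q|^2\le\Delta|p|^2$. Thus
\[
 8\int_W|q|^2\le\int_X(1-\chi_0)\,\Delta|p|^2=-\int_X(\Delta\chi_0)\,|p|^2\le C\epsilon^2 ,
\]
because $\Delta\chi_0$ is supported in $\{r\ge r_0\}$.
\qed

\subsection{The auxiliary Hermitian product}

\begin{prop}\label{prop:eta}
We have $\|\eta_t\|\le C\epsilon^2$. Consequently, $\gaux_{|(E,t\theta)}=O(\epsilon^2)$.
\end{prop}
\pf
Let $\alpha$ be the primitive of $\eta_t$ on the discs as in \S\ref{ss:zero}, and set $\gamma=\bar\eta_t-d(\chi_1\bar\alpha)$. This form is closed, cohomologous to $\bar\eta_t$, and supported in $\pi^{-1}(W)$. It depends antilinearly on $\eta_t$, which lies in the finite-dimensional space $H^0(\Sigma,K_\Sigma)$. Hence $|\gamma|\le C\|\eta_t\|$. By the Stokes formula,
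\[
 \int_\Sigma\eta_t\wedge\bar\eta_t
 =\int_\Sigma(\eta_t+\bar\eta_t)\wedge\gamma
 =\int_{\pi^{-1}(W)}(\eta_t+\bar\eta_t+d\ell)\wedge\gamma .
\]
Since $\ell$ is real, (\ref{eq:ell}) gives $|\eta_t+\bar\eta_t+d\ell|\le C|p|\,|q|$. By Proposition \ref{prop:decay},
\[
 \|\eta_t\|^2\le C\|\eta_t\|\int_W|p|\,|q|\le C\epsilon^2\|\eta_t\| .
\]
This proves the first claim. Apart from the factor $t^{-1}$, the right-hand side of (\ref{eq:aux}) is a fixed trilinear form in $\nu,\rho,\eta_t\in H^0(\Sigma,K_\Sigma)$. The second claim follows.
\qed

\subsection{Representatives of tangent vectors}

\subsubsection{Small error terms}

Let $m=t\epsilon+|q|$ on $W$. Proposition \ref{prop:decay} shows that $|f|\le C$ on $W$, and that
\begin{equation}\label{eq:m}
 \int_Wm^2\le Ct^2\epsilon^2 .
\end{equation}
We call an $\End(E)$-valued function or $1$-form $s$ on a subset of $W$ \emph{small} if
\[
 |s|\le Cm,\qquad |s^\circ|\le Cm^2 .
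\]
Here $s$ may depend on $t$ and on a harmonic form $\mu$ with $\|\mu\|\le1$, but $C$ may not. The word \emph{bounded} is used in the same uniform sense. Note that $\mu$ is bounded over $W$, and that $\alpha$, $\beta$, $\xi_\alpha$, $\xi_\beta$ are bounded over $W\cap\supp\chi_2$, since they depend real-linearly on $\mu$.

\begin{lem}\label{lem:small}
\begin{enumerate}
\item[(i)] Smallness is preserved by sums, by multiplication on either side by bounded diagonal endomorphisms, by taking adjoints, and by $J$.
\item[(ii)] The form $\Psi$ is small on $W$.
\item[(iii)] If $\gamma$ is a bounded function or $1$-form over a subset of $W$, then $F_\gamma^\dagger-F_{\bar\gamma}$ is small there.
\end{enumerate}
\end{lem}
\pf
It is enough to argue with the coefficients of $dw$ and $d\bar w$. In (i), only the adjoint needs proof. By (\ref{eq:diag}), the bound $|s^\circ|\le Cm^2$ is equivalent to $|\tr s|+|\tr(fs)|\le Cm^2$. Now
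\[
 \tr s^\dagger=\overline{\tr s},\qquad
 \tr(fs^\dagger)=\overline{\tr(fs)+\tr(ps)},\qquad
 |\tr(ps)|\le C\epsilon m\le Cm^2 .
\]
This proves (i).

By (\ref{eq:pq}) and Proposition \ref{prop:decay}, the terms $p$, $tp$ and $fq$ are small. By Proposition \ref{prop:eta}, so is $F_{\eta_t}$. Thus (ii) follows from (\ref{eq:Psi}). For (iii), write $F_\gamma=\gamma_+\id+\gamma_-f$. Then $F_\gamma^\dagger-F_{\bar\gamma}=\overline{\gamma_-}\,p$.
\qed

Let $\|\mu\|\le1$. We say that a smooth $\End(E)$-valued $1$-form $\sigma$ on $X$ is \emph{adapted to $\mu$} if
\[
 \sigma=\sloc(\mu)\ \text{ on }\{r<r_2\},\qquad \sigma-F_\mu\ \text{ is small on }W .
\]
By Lemmas \ref{lem:local} and \ref{lem:small}, if $\sigma$ is adapted to $\mu$, then $J\sigma$ is adapted to $J\mu$.

\subsubsection{Construction}

On $X^*$ we define
\[
 \ttT(\mu)=F_\mu+t^{-1}D''\bigl(\chi_2\,\Psi(V(\mu))\bigr).
\]

\begin{prop}\label{prop:T}
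The form $\ttT(\mu)$ extends to a smooth $D''$-closed form on $X$ which represents $\iota_t(\mu)$. If $\|\mu\|\le1$, it is adapted to $\mu$.
\end{prop}
\pf
The form $\ttT(\mu)$ is $D''$-closed on $X^*$. By (\ref{eq:cartan}),
\[
 \ttT(\mu)-F_\mu=\chi_2\bigl(\sloc(\mu)-F_\mu\bigr)+t^{-1}\Psi(V(\mu))\,\delbar\chi_2 .
\]
In particular, $\ttT(\mu)=\sloc(\mu)$ on $\{r<r_2\}$, so it is smooth and closed on $X$.

By linearity, we may treat $\mu=\nu$ and $\mu=\bar\rho$ separately. We use Lemma \ref{lem:small} on $W\cap\supp\chi_2$. The last term above is small because $\Psi$ is. The difference $\sloc(\nu)-F_\nu$ is small by (\ref{eq:comm}). Applying $J$ to $\sloc(\rho)-F_\rho$ shows that $\sloc(\bar\rho)-F_{\bar\rho}$ is small too. Hence $\ttT(\mu)$ is adapted to $\mu$.

It remains to identify the class. By (\ref{eq:adj}),
\[
 \ttT(\bar\rho)=F_{\bar\rho-\delbar(\chi_2\bar\beta)}+D''(\chi_2F_\beta^\dagger),
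\]
and this represents $\iota_t(\bar\rho)$ by definition. For $\mu=\nu$, the section $s=t^{-1}\chi_2\Psi(\xi_\alpha)$ has polar part $\alpha_1(0)A/(4tz)$ at each zero, by (\ref{eq:pole}). The description of horizontal vectors in Lemma \ref{lem:hor} below, which involves no estimates, shows that $\ttT(\nu)=F_\nu+D''s$ represents $\iota_t(\nu)$.
\qed

\subsection{Comparison of the two metrics}

\subsubsection{Estimate of the pairings}

\begin{prop}\label{prop:pair}
If $\sigma$ and $\sigma'$ are adapted to $\mu$ and $\mu'$, respectively, then
\[
 \bigl|\omega(\sigma,\sigma')-\omega(\mu,\mu')\bigr|\le Ct^2\epsilon^2 .
\]
\end{prop}
\pf
Let $\alpha$ and $\beta$ be the primitives attached to $\mu$. Since $\sigma=\sloc(\mu)$ on $\supp\chi_1$, we have
\begin{align*}
 \hat\sigma&:=\sigma-D'(\chi_1F_\alpha)-D''(\chi_1F_\beta^\dagger)
 =(1-\chi_1)\sigma-F_\alpha\,\del\chi_1-F_\beta^\dagger\,\delbar\chi_1,\\
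 \hat\mu&:=\mu-\del(\chi_1\alpha)-\delbar(\chi_1\bar\beta)
 =(1-\chi_1)\mu-\alpha\,\del\chi_1-\bar\beta\,\delbar\chi_1 .
\end{align*}
Both forms are supported over $W$. The form $\sigma'$ is $D'$-closed and $D''$-closed on $\supp\chi_1$, so (\ref{eq:stokes}) gives $\omega(\hat\sigma,\sigma')=\omega(\sigma,\sigma')$. In the same way, $\omega(\hat\mu,\mu')=\omega(\mu,\mu')$.

The differences $R=\hat\sigma-F_{\hat\mu}$ and $R'=\sigma'-F_{\mu'}$ are small on $W$ by Lemma \ref{lem:small}. Diagonal and off-diagonal endomorphisms are orthogonal for the trace form. Hence, on $W$,
\[
 \tr(\hat\sigma\wedge\sigma')-\tr(F_{\hat\mu}\wedge F_{\mu'})
 =\tr\bigl(R^\circ\wedge F_{\mu'}+F_{\hat\mu}\wedge (R')^\circ+R\wedge R'\bigr),
\]
and the right-hand side is bounded by $Cm^2$. Since $\int_W\tr(F_{\hat\mu}\wedge F_{\mu'})=\int_\Sigma\hat\mu\wedge\mu'$, the claim follows from (\ref{eq:m}).
\qed

\subsubsection{Proof of Theorem \ref{thm:main}}

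Let $\|\mu\|=1$, so that $\omega(\mu,J\mu)=1=\|J\mu\|$. The form $\ttT(\mu)$ is adapted to $\mu$, and both $J\ttT(\mu)$ and $\ttT(J\mu)$ are adapted to $J\mu$. Proposition \ref{prop:pair} gives, with $\delta=Ct^2\epsilon^2<1$,
\[
 \|\ttT(\mu)\|^2\le1+\delta,\qquad
 \|\ttT(J\mu)\|^2\le1+\delta,\qquad
 \bigl|\omega(\ttT(\mu),\ttT(J\mu))\bigr|\ge1-\delta .
\]
The second inequality is the first one applied to $J\mu$.

Let $\sigma$ be any representative of $\iota_t(\mu)$. It differs from $\ttT(\mu)$ by a $D''$-exact form, and $\ttT(J\mu)$ is $D''$-closed. By (\ref{eq:stokes}) and (\ref{eq:CS}),
\[
 1-\delta\le\bigl|\omega(\sigma,\ttT(J\mu))\bigr|\le\|\sigma\|\sqrt{1+\delta}.
\]
Therefore (\ref{eq:min}) yields
\[
 \frac{(1-\delta)^2}{1+\delta}\le g_H(\iota_t\mu,\iota_t\mu)\le1+\delta .
\]
This holds for every unit vector of $\gsf$, so $g_H-\gsf=O(t^2e^{-8\kappa t})$. Proposition \ref{prop:eta} gives $\gaux=O(e^{-8\kappa t})$. Since $2\kappa>a$, both are $O(e^{-4at})$.
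\qed

\subsection{Appendix: horizontal vectors}

The following lemma is equivalent in substance to the criterion by local symmetric pairings in \cite{M1}. We derive it from the definition, using the frames of \S\ref{ss:zero}.

\begin{lem}\label{lem:hor}
Let $\nu\in H^0(\Sigma,K_\Sigma)$, and let $s$ be a smooth section of $\End(E)$ on $X^*$. Suppose that $s-\alpha_1(0)A/(4tz)$ extends smoothly over each $P\in Z$. Then $F_\nu+D''s$ extends smoothly to $X$ and represents $\iota_t(\nu)$.
\end{lem}
\pf
Let $(E_y,t\theta_y)$ be a horizontal path with velocity $\iota_t(\nu)$ at $y=0$. Denote its spectral data by $\Sigma_y$, $t\lambda_y$ and $N_y$, and denote derivatives at $y=0$ by a dot. Thus $\dot\lambda=\nu/t$.

For small $y$, we identify $\Sigma_y$ with $\Sigma$ as a covering of $X'=\{r>r_0\}$. By horizontality, we may identify $N_y$ with $N$ as a flat bundle there. Then $E_y=E$ and $\theta_y=F_{\lambda_y}$ on $X'$.

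Over $B_P$ the curve $\Sigma_y$ is still a disc, so $n$ extends to a flat frame of $N_y$ on it. Writing $\lambda_y=\zeta_y\,dz$, we obtain a holomorphic frame $(v,\zeta_yv)$ of $E_y$ on $B_P$. On $B_P\cap X'$, let $G_y$ be the automorphism of $E$ which sends $(v,\zeta v)$ to $(v,\zeta_yv)$. Write $\nu/t=(b_0(z)+b_1(z)/\zeta)\,dz$ with $b_0,b_1$ holomorphic. Then $\dot\zeta=b_0+b_1/\zeta$ and $b_1(0)=\alpha_1(0)/(2t)$. Hence
\[
 \dot G=\begin{pmatrix}0&b_0\\0&b_1/z\end{pmatrix}
 =\frac{\alpha_1(0)}{4tz}\,(A+\id)+(\text{a holomorphic matrix on }B_P).
\]

We identify $E$ with $E_y$ smoothly, by $\id+\chi_1(G_y-\id)$ on $X'$ and by matching the two frames on $\{r<r_1\}$. Pull back $\delbar_{E_y}+t\theta_y$ and differentiate at $y=0$. The result is a smooth representative of $\iota_t(\nu)$ which equals $F_\nu+D''(\chi_1\dot G)$ on $X'$. The two forms agree on all of $X^*$, because both are holomorphic on $\{0<r<r_1\}$.

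The part of $\nu/(2t\lambda)$ which is even under the involution of $\Sigma$ descends to a meromorphic function $k$ on $X$. It is holomorphic on $X^*$, and it equals $b_1/(2z)$ near $P$. So $s'=s-\chi_1\dot G+k\id$ is smooth on $X$, and $D''(k\id)=0$ on $X^*$. Thus $F_\nu+D''s$ differs from the representative above by the exact form $D''s'$.
\qed

\end{document}
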